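\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}

\title{A greedy proof of the cubic bound for permutation-twisted dot products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carpenter, Defant, and Kravitz proved that if $\{a_1,\ldots,a_n\}$ and $\{b_1,\ldots,b_n\}$ are $n$-element subsets of a field of characteristic $0$, then the sums $\sum_{i=1}^n a_ib_{\pi(i)}$, for $\pi\in\mathfrak S_n$, take $\Omega(n^3)$ different values. We give a short, self-contained proof that treats all such fields at once and produces at least $(1/36-o(1))n^3$ values. The same argument confirms their conjecture for products of more than two factors.
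\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic $0$. Given $n$-element subsets $A=\{a_1,\ldots,a_n\}$ and $B=\{b_1,\ldots,b_n\}$ of $\K$, write
$$\cS(A,B):=\left\{\sum_{i=1}^n a_ib_{\pi(i)}:\pi\in\mathfrak S_n\right\}$$
for their set of \emph{permutation-twisted dot products}; this set does not depend on how $A$ and $B$ are indexed. For real $A$ and $B$, anticoncentration estimates for a random $\pi$ imply that $|\cS(A,B)|\geq n^{5/2-o(1)}$ (see \cite{HPZ26} and the references in \cite{CDK26}). The correct exponent was found by Carpenter, Defant, and Kravitz \cite{CDK26} and, in the real case, independently by Pohoata \cite{P26}. Our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{CDK26}]\label{thm:main}
Any two $n$-element subsets $A,B$ of a field of characteristic $0$ satisfy $|\cS(A,B)|\geq cn^3$, where $c>0$ is an absolute constant.
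\end{theorem}

We will in fact obtain $|\cS(A,B)|\geq n^3/36-O(n^2\log n)$. This is asymptotically within a factor of $6$ of the number of values for $A=B=\{1,\ldots,n\}$.

Both earlier proofs construct a family of disjoint transpositions with some global structure and then count the resulting subset sums. In \cite{CDK26}, the real case rests on an analysis of products of superadditive sequences, the complex case additionally uses Beck's theorem and a bound for subset sums in the plane, and other fields are reached by embedding into $\mathbb C$. In \cite{P26}, a random choice of transpositions gives increments of small additive energy, to which a Hal\'asz-type inequality is applied.

We instead choose one transposition at a time, asking only that it create many new values. This is the greedy method of Erd\H{o}s and Heilbronn \cite{EH64} and Olson \cite{O68} for subset sums modulo a prime. To see that a good transposition is always available, we use the ratio-set trick from sum-product theory (see \cite{BKT04,GK07}). The closest precedent for this step is Pohoata's inequality $|(A-A)(B-B)+(A-A)(B-B)|\geq |A||B|/2$ for real sets \cite[Lemma~5.1]{P26}. The contribution here is the combination of these tools, and we prove everything that we use.

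The entire proof of \cref{thm:main} is in \cref{sec:two}. In \cref{sec:many}, we reuse its lemmas to establish the following conjecture from \cite[Remark~2.3]{CDK26}.

\begin{theorem}\label{thm:many}
For every $d\geq2$, there is a constant $c_d>0$ such that if $A_j=\{a_{j,1},\ldots,a_{j,n}\}$, for $1\leq j\leq d$, are $n$-element subsets of a field of characteristic $0$, then the set
$$\cS(A_1,\ldots,A_d):=\left\{\sum_{i=1}^n a_{1,\pi_1(i)}\cdots a_{d,\pi_d(i)}:\pi_1,\ldots,\pi_d\in\mathfrak S_n\right\}$$
has at least $c_dn^{d+1}$ elements.
\end{theorem}

\section{Two Factors}\label{sec:two}

For a finite set $X\subseteq\K$ and $t\in\K$, let
$$\lambda_X(t):=|(X+t)\setminus X|.$$
An element of $(X+s+t)\setminus X$ lies in $(X+s+t)\setminus(X+t)$ or in $(X+t)\setminus X$, so
\begin{equation}\label{eq:subadditive}
\lambda_X(s+t)\leq\lambda_X(s)+\lambda_X(t).
\end{equation}

Here is the relevance of this function. Suppose that $X=\cS(A',B')$, and adjoin two new elements $a,a'$ to $A'$ and two new elements $b,b'$ to $B'$. The two ways of pairing the new elements with each other contribute $ab+a'b'$ and $ab'+a'b$, which differ by $t:=(a-a')(b-b')$. The enlarged sets therefore realize a translate of $X\cup(X+t)$, and
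\begin{equation}\label{eq:swap}
|\cS(A'\cup\{a,a'\},B'\cup\{b,b'\})|\geq|X|+\lambda_X\big((a-a')(b-b')\big).
\end{equation}
Our goal is to make the last term quadratic in $n$ for linearly many steps.

\subsection{Finding a good transposition}

We begin with a standard kind of averaging estimate; see \cite{KL10} for a sharper result in the integers.

\begin{lemma}\label{lem:shift}
If $X,U\subseteq\K$ are finite and $|U|\geq2$, then $\lambda_X(w)\geq\frac12\min\{|X|,|U|\}$ for some $w\in U-U$.
\end{lemma}

\begin{proof}
Order the $\mathbb Q$-span of $X\cup U$ lexicographically with respect to some basis; this total order is invariant under translation. Put $m:=\min\{|X|,|U|\}$. Let $Y$ consist of the $m$ largest elements of $X$, and let $W$ consist of the $|U|-1$ positive elements of $U-\min U$.

If $(y,w)\in Y\times W$ and $y+w\in X$, then $y<y+w$ are two elements of $Y$, and they determine $(y,w)$. So this happens for at most $\binom m2\leq m|W|/2$ of the $m|W|$ pairs. Hence there is some $w\in W$ such that $y+w\notin X$ for at least $m/2$ elements $y\in Y$.
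\end{proof}

The next lemma supplies a large set $U$ whose differences are short sums of products.

\begin{lemma}\label{lem:dilate}
If $A,B\subseteq\K$ are finite and $|A|,|B|\geq2$, then there are $u\in A-A$ and $v\in B-B$ such that the set $vA+2uB:=\{va+2ub:a\in A,\ b\in B\}$ has exactly $|A||B|$ elements.
\end{lemma}

\begin{proof}
Let $R$ be the set of ratios $u/v$ with $0\neq u\in A-A$ and $0\neq v\in B-B$. In characteristic $0$, a finite nonempty set of nonzero elements cannot be closed under doubling, so we can choose such $u,v$ with $2u/v\notin R$. If $va+2ub=va'+2ub'$ with $(a,b)\neq(a',b')$, then both $a-a'$ and $b'-b$ are nonzero, and $2u/v=(a-a')/(b'-b)\in R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:key}
If $X,A,B\subseteq\K$ are finite and nonempty and $|A|,|B|\geq2$, then there are distinct $a,a'\in A$ and distinct $b,b'\in B$ such that
$$\lambda_X\big((a-a')(b-b')\big)\geq\tfrac16\min\{|X|,|A||B|\}.$$
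\end{lemma}

\begin{proof}
Apply \cref{lem:shift} to the set $U=vA+2uB$ from \cref{lem:dilate}. We obtain $p\in A-A$ and $q\in B-B$ with
$$\lambda_X(pv+uq+uq)\geq\tfrac12\min\{|X|,|A||B|\}.$$
By \eqref{eq:subadditive}, one of $\lambda_X(pv)$ and $\lambda_X(uq)$ is at least a third of this. Both $pv$ and $uq$ have the form $(a-a')(b-b')$, and the one we select is nonzero because $\lambda_X(0)=0$.
\end{proof}

\subsection{Iterating}

\begin{proof}[Proof of \cref{thm:main}]
For $0\leq k\leq n$, let $f(k)$ be the maximum of $|\cS(A',B')|$ over $k$-element subsets $A'\subseteq A$ and $B'\subseteq B$. Thus $f(0)=1$ (the empty sum) and $f(n)=|\cS(A,B)|$. Also, $f$ is nondecreasing, since adjoining one element to each subset and pairing these two elements translates all of the old values.

For $k\leq n-2$, take $A',B'$ attaining $f(k)$, and apply \cref{lem:key} to $X=\cS(A',B')$ and the sets $A\setminus A'$ and $B\setminus B'$ of unused elements. Then \eqref{eq:swap} gives
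\begin{equation}\label{eq:recurrence}
f(k+2)\geq f(k)+\tfrac16\min\{f(k),(n-k)^2\}.
\end{equation}
Consider the steps $k\to k+2$ with $k$ even. A step with $f(k)<(n-k)^2$ starts below $n^2$ and multiplies $f$ by at least $7/6$, so there are only $O(\log n)$ such steps. Every other step adds at least $(n-k)^2/6$. Therefore
$$|\cS(A,B)|\geq\frac16\sum_{\substack{0\leq k\leq n-2\\ k\text{ even}}}(n-k)^2-O(n^2\log n)=\frac{n^3}{36}-O(n^2\log n),$$
with absolute implied constants. This proves the theorem for large $n$, and the bound $|\cS(A,B)|\geq1$ covers the remaining $n$ once $c$ is small enough.
\end{proof}

\section{More Factors}\label{sec:many}

With $d$ factors, we apply \cref{lem:dilate} repeatedly. One further step is needed because a product of $d$ differences need not be the effect of a single transposition.

\begin{proof}[Proof of \cref{thm:many}]
Let $f(k)$ be the maximum of $|\cS(A_1',\ldots,A_d')|$ over $k$-element subsets $A_j'\subseteq A_j$. As before, $f$ is nondecreasing and $f(0)=1$. Fix $k\leq n-3$ and subsets attaining $f(k)$. Put $X:=\cS(A_1',\ldots,A_d')$, $B_j:=A_j\setminus A_j'$, and $m:=\min\{f(k),(n-k)^d\}$.

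Set $U_1:=B_1$. For $2\leq j\leq d$, use \cref{lem:dilate} to choose $u_j\in U_{j-1}-U_{j-1}$ and $v_j\in B_j-B_j$ so that $U_j:=v_jU_{j-1}+2u_jB_j$ has $(n-k)^j$ elements. Each element of $U_j-U_j$ is a sum of three elements of $(U_{j-1}-U_{j-1})(B_j-B_j)$, and hence, by induction, a sum of $3^{j-1}$ elements of $(B_1-B_1)\cdots(B_j-B_j)$. Applying \cref{lem:shift} to $U_d$ and using \eqref{eq:subadditive}, we find $b_j,b_j'\in B_j$ such that
$$t:=\prod_{j=1}^d(b_j-b_j')\qquad\text{satisfies}\qquad\lambda_X(t)\geq\frac{m}{2\cdot3^{d-1}}.$$
In particular, $b_j\neq b_j'$ for all $j$.

For $j\geq2$, pick $b_j''\in B_j\setminus\{b_j,b_j'\}$, and let $Q:=b_2''\cdots b_d''$. Expanding $\prod_{j=2}^d(b_j-b_j')$ gives $2^{d-1}$ monomials $P$, half with each sign, so subtracting $Q$ from every monomial leaves the total unchanged. Thus $t$ is a sum of $2^{d-1}$ terms $\pm(b_1-b_1')(P-Q)$, and by \eqref{eq:subadditive} one of them, say $t'$, has $\lambda_X(t')\geq6^{-d}m$. Now $t'$ is the difference, in some order, of $b_1P+b_1'Q$ and $b_1Q+b_1'P$. These two expressions use the same two distinct elements of each $B_j$. After we adjoin those elements to the sets $A_j'$, the values include a translate of $X\cup(X+t')$, so
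$$f(k+2)\geq f(k)+6^{-d}\min\{f(k),(n-k)^d\}.$$
Just as for \eqref{eq:recurrence}, only $O_d(\log n)$ of the even $k\leq n-3$ have $f(k)<(n-k)^d$. Summing over the others yields $f(n)=\Omega_d(n^{d+1})$ for $n$ large in terms of $d$, and smaller $n$ are absorbed into $c_d$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BKT04}
J. Bourgain, N. Katz, and T. Tao, A sum-product estimate in finite fields, and applications. \emph{Geom. Funct. Anal.} \textbf{14} (2004), 27--57.

\bibitem{CDK26}
R. Carpenter, C. Defant, and N. Kravitz, On the number of permutation-twisted dot products. arXiv:2601.15276 (2026).

\bibitem{EH64}
P. Erd\H{o}s and H. Heilbronn, On the addition of residue classes mod $p$. \emph{Acta Arith.} \textbf{9} (1964), 149--159.

\bibitem{GK07}
A. A. Glibichuk and S. V. Konyagin, Additive properties of product sets in fields of prime order. In \emph{Additive Combinatorics}, CRM Proc. Lecture Notes \textbf{43}, Amer. Math. Soc. (2007), 279--286.

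\bibitem{HPZ26}
Z. Hunter, C. Pohoata, and D. G. Zhu, A Hal\'asz-type theorem for permutation anticoncentration. arXiv:2601.06019 (2026).

\bibitem{KL10}
S. V. Konyagin and V. F. Lev, On the number of popular differences. \emph{Israel J. Math.} \textbf{176} (2010), 269--283.

\bibitem{O68}
J. E. Olson, An addition theorem modulo $p$. \emph{J. Combin. Theory} \textbf{5} (1968), 45--52.

\bibitem{P26}
C. Pohoata, Distinct permutation dot products. arXiv:2601.12445 (2026).

\end{thebibliography}

\end{document}
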